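\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cP}{{\cal P}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Twist Operator and Conductivity in Extended Systems of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground-state expectation value $z_L$ of the twist operator is widely used to tell conductors from insulators. We prove that the localization length extracted from $|z_L|$ is asymptotically at least the one given by the integral $G=\pi^{-1}\int_0^\infty {\rm Re}\,\sigma(\omega)\,d\omega/\omega$. The bound is sharp. It holds for finite-range lattice models in any dimension, at any filling, with or without disorder, and needs no gap. Hence $z_L\to0$ in two-dimensional conductors, and $z_L$ decays faster than any exponential of $L$ in three-dimensional ones. In two dimensions, away from phase coexistence, we also find the full limiting energy distribution of the twisted ground state. Its weight at zero energy is $e^{-4\pi^2G}$, which gives a necessary and sufficient criterion for localization at rational and irrational fillings alike.
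\end{abstract}

\maketitle

Whether a material conducts is a question about its response to a field. Kohn argued that at zero temperature the answer is already contained in the ground state (GS), through the localization of the many-body wave function \cite{kohn}. The theory of polarization turned this idea into a single computable number \cite{resta,rs,ao}. For interacting conductors, however, the connection between that number and the conductivity has rested on plausibility arguments and on particular models.

This Letter establishes the connection for general lattice Hamiltonians. We first prove a sharp upper bound on the twist amplitude in terms of the optical conductivity. It implies that the associated localization length diverges in a conductor of any dimension, whether conduction is ballistic or Ohmic. We then show that in two dimensions the bound becomes an equality when the GS is replaced by a narrow window of low-lying states.

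Consider $N$ particles on a periodic $d$-dimensional lattice of $\Omega$ unit cells, with $L$ cells along direction 1 and filling $n_0=N/\Omega$. With $X=\sum_x x_1n_x$ and $|g\rangle$ a GS, the twist amplitude is
\begin{equation}
z_L=\langle g|U|g\rangle,\qquad U=e^{i\ep X},\qquad \ep=2\pi l/L .
\label{z}
\end{equation}
References \cite{resta,rs} used $l=1$ for chains. Aligia and Ortiz \cite{ao} noticed that translation invariance then makes $z_L$ vanish at every non-integer filling, and took for $l$ the denominator of $n_0$. They proposed that $|z_L|\to1$ in insulators and that $z_L\to0$ in conductors, where $U$ displaces the Fermi surface. Souza, Wilkens, and Martin \cite{swm} treated insulators in higher dimensions by a cumulant expansion. In units $\hbar=e=1$ it leads to
\begin{equation}
n_0\lambda_L^2\equiv-\frac{\ln|z_L|^2}{\ep^2\Omega}\ \longrightarrow\ G=\frac1\pi\int_0^\infty{\rm Re}\,\sigma(\omega)\frac{d\omega}{\omega},
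\label{swm}
\end{equation}
where $\lambda_L$ is the localization length. Since $\ep^2\Omega\propto L^{d-2}$, perturbation theory in the twist is not controlled for $d\ge2$, and $z_L$ tends to zero even in three-dimensional insulators \cite{wo}.

Gapped chains have since been treated rigorously \cite{tasaki,tada,yao}, and conducting chains by field theory, perturbation theory, and exact solutions \cite{chains}. The most general statement on conductors known to us is Tada's \cite{tada}, that $z_L\to0$ in a translation-invariant chain with a non-degenerate GS and vanishing charge gap. His argument differentiates that gap with respect to a nonlocal perturbation. It does not involve $\sigma$, and for $d>1$ it replaces $U$ by a magnetic translation. For Slater determinants one can use Anderson's overlap inequality \cite{anderson}, of which our first result is an interacting counterpart.

We allow any sequence of samples with $L\to\infty$, and any integers $l\geq1$ such that $\ep\to0$. Each cell has a fixed number of orbitals, occupied by fermions or by bosons with bounded occupation. The Hamiltonian is a {\it local sum}. By this we mean $\sum_xB_x$, where $B_x$ conserves the particle number, acts near cell $x$, and has range and norm bounded independently of $x$ and of the sample. Disorder is therefore included. Counting the terms that fail to commute gives, for local sums with common bounds, the standard estimate \cite{br}
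\begin{equation}
\big\|[B_k,[\dots,[B_1,B_0]\dots]]\big\|\le C^{k+1}k!\,\Omega .
\label{nest}
\end{equation}
Here and below, constants do not depend on the sample.

A uniform vector potential $\alpha$ is introduced by replacing each term $B_x$ with $e^{-i\alpha X}B_xe^{i\alpha X}$, the coordinates being taken continuous across its support. Then $U^\dagger H(\alpha)U=H(\alpha+\ep)$. As in the calculations of Ref.~\cite{ao}, we work at the flux that minimizes the $N$-particle GS energy, and we measure $\alpha$ from there. Thus, on $N$-particle states,
\begin{equation}
H(\alpha)\ge E_0\quad\hbox{for all }\alpha ,
\label{flux}
\end{equation}
where $E_0$ is the GS energy of $H=H(0)$. We write $\cH=H-E_0$ and $\cL=[H,\,\cdot\,]$.

To state the results we need the conductivity of the infinite system. Let $\cA$ be the real span of all expressions built from $H(\alpha)$ by the operations $d/d\alpha$ and $i[\,\cdot\,,\cdot\,]$, evaluated at $\alpha=0$. It has a countable basis and consists of Hermitian local sums. The non-periodic operator $X$ will enter only through commutators, {\it defined} by $i[B,X]=dB/d\alpha$. The Jacobi identity then follows from Leibniz's rule. The current is $J=i[H,X]$, and the diamagnetic term is $K=i[J,X]$.

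Call a sequence of unit vectors {\it low-lying} if $\langle\cH\rangle=o(\Omega)$. A {\it phase} is a limit $\varphi(B)=\lim\langle B\rangle/\Omega$, existing for all $B\in\cA$, of low-lying vectors along a subsequence of samples. By the diagonal argument, every low-lying sequence has such a subsequence, and the set $\cP$ of phases is compact. States related by translations or internal symmetries of $H(\alpha)$ define the same phase. If the samples have a thermodynamic limit, $\cP$ has more than one element only at a first-order transition, where the energy density has a cusp as a function of the coupling to some $B\in\cA$.

Let $a=\gamma X+A$ with $\gamma$ real and $A\in\cA$. Expanding $e^{-i\theta A}H(\theta\gamma)e^{i\theta A}\ge E_0$, as in Bloch's theorem on persistent currents, gives
\begin{equation}
\cH+\theta\,\dot a+\tfrac12\theta^2Q(a)\ge-C|\theta|^3\Omega ,
\label{var}
\end{equation}
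where $\dot a=i[H,a]$ and
\[
Q(a)=\gamma^2K+2\gamma\, i[J,A]+[A,[H,A]] .
\]
Every phase therefore has $\varphi(\dot a)=0$ and $\varphi(Q(a))\ge0$. Put $q(a,b)=\varphi([a,[H,b]])$. Both $q(a,b)-q(b,a)$ and $q(\dot a,b)+q(a,\dot b)$ are averages of time derivatives, so they vanish, and $q(a,a)=\varphi(Q(a))\ge0$. Hence the numbers
\begin{equation}
\mu_j=\varphi\big(i[\cL^jJ,X]\big)=q(X,\cL^jX)
\label{mom}
\end{equation}
form a positive-semidefinite moment sequence with vanishing odd terms. By Eq.~(\ref{nest}), $|\mu_j|\le C^{j+1}(j+1)!$. They are thus the moments of a unique even positive measure $m$ \cite{akh}, and
\begin{equation}
\int e^{c|\omega|}\,m(d\omega)\le C
\label{exp}
\end{equation}
with the same $c>0$ and $C$ for all phases.

The $\mu_j$ are the Taylor coefficients of the current that follows a field pulse. So $m$ is the Kubo conductivity, ${\rm Re}\,\sigma(\omega)\,d\omega=\pi m(d\omega)$, with the thermodynamic limit taken first. For a phase obtained from $|g\rangle$ itself, $m$ is the weak limit of the familiar finite-size measure
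\begin{equation}
m_L=2D_c\,\delta_0+\sum_{\omega_n>0}\frac{|\langle n|J|g\rangle|^2}{\Omega\,\omega_n}\,(\delta_{\omega_n}+\delta_{-\omega_n}).
\label{mL}
\end{equation}
Here $\omega_n$ are the excitation energies, and Kohn's stiffness $D_c$ is fixed by the total mass $\langle g|K|g\rangle/\Omega$. Indeed, Eq.~(\ref{flux}) shows at first order in $\alpha$ that $J$ has no matrix elements between ground states, and at second order that $D_c\ge0$. The identities above use only stationarity, so the moments of $m_L$ are $\langle g|i[\cL^jJ,X]|g\rangle/\Omega$, and these converge to $\mu_j$.

We now set
\begin{equation}
G(\varphi)=\int\frac{m(d\omega)}{2|\omega|},\qquad G_*=\inf_{\varphi\in\cP}G(\varphi),
\end{equation}
with $G=\infty$ if $m$ has an atom at zero. We call the system a {\it conductor} if each of its phases has either a Drude peak or ${\rm Re}\,\sigma$ bounded below by a positive constant near $\omega=0$. In a conductor $G_*=\infty$.

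Finally, let $P_w$ project onto the energies $\cH\le w$, and define
\begin{equation}
Z_L(w)=\|P_wUP_w\|\ \ge\ |z_L| .
\end{equation}
For a gapped GS multiplet the compressed operator was considered in Ref.~\cite{tada}. Unlike $z_L$, its norm is not forced to vanish by momentum conservation, so $l$ need not be matched to the filling. Our results are the following.

{\it (I) If $0\le w=o(\ep^2\Omega)$, then}
\begin{equation}
\liminf_{L\to\infty}\ \frac{-\ln Z_L(w)^2}{\ep^2\Omega}\ \ge\ G_* .
\label{I}
\end{equation}
{\it In particular, $\liminf n_0\lambda_L^2\ge G_*$ for every choice of GS.}

{\it (II) Suppose that there is a single phase and that $\ep^2\Omega\to\kappa$ with $0<\kappa<\infty$. Then the distribution $\rho_L$ of $\cH$ in the state $U|g\rangle$ converges weakly to the law $\rho$ defined by}
\begin{equation}
\int e^{isE}\rho(dE)=\exp\Big[\kappa\int\frac{e^{is|\omega|}-1}{2|\omega|}\,m(d\omega)\Big].
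\label{law}
\end{equation}
{\it Moreover, with either $\liminf$ or $\limsup$ as the inner limit,}
\begin{equation}
\lim_{w\downarrow0}\ \lim_{L\to\infty}Z_L(w)^2=\rho(\{0\})=e^{-\kappa G}.
\label{II}
\end{equation}

For square samples and fixed $l$, result (I) reads $\limsup|z_L|\le e^{-2\pi^2l^2G_*}$, so $z_L\to0$ in a two-dimensional conductor. For cubic samples it reads $\limsup L^{-1}\ln|z_L|\le-2\pi^2l^2G_*$, so a conductor beats every exponential $e^{-{\rm const}\times L}$. For conducting chains it gives $\lambda_L\to\infty$.

Result (II) applies to square samples with $l=1$ and $\kappa=4\pi^2$, at any filling. The limit in Eq.~(\ref{II}) is then positive if and only if $G$ is finite. The same statement covers chains with $l\propto\sqrt L$, and three-dimensional bars whose length is proportional to their cross-sectional area. According to Eq.~(\ref{law}), the twist shifts the energy rigidly by $\kappa\,m(\{0\})/2$ and adds independent Poisson excitations with intensity $\kappa\,m(d\omega)/\omega$ on $\omega>0$. Such statistics are familiar from quenches of free quasiparticles \cite{silva}, and the mean is the $f$-sum rule \cite{ow}. No quasiparticles are assumed here.

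These results also relate $z_L$ to Kohn's test. With a single phase, Eq.~(\ref{mL}) gives $m(\{0\})\ge2\limsup D_c$. A stiffness that survives the thermodynamic limit thus forces $\lambda_L\to\infty$. So does a nonzero residual conductivity, which $D_c$ does not detect.

We turn to the proof of (I). The idea is to separate the low-energy space from its image under $U$ by an exponential weight $e^W$, and to estimate the weight by switching it on gradually. This adapts the methods of Agmon and Herbst \cite{agmon}; for concentration bounds in gapped ground states see Ref.~\cite{kuwahara}. Assume only $w=O(\ep^2\Omega)$, and write $P=P_w$ and $f(W)=\ln\|Pe^WP\|$ for Hermitian $W$. Since $U=e^{W/2}\,U\,e^{-U^\dagger WU/2}$, the Schwarz inequality gives
\begin{equation}
\ln Z_L(w)^2\le f(W)+f(-U^\dagger WU).
\label{cs}
\end{equation}

Consider a continuous, piecewise smooth path $W(\tau)=\ep Y(\tau)+\ep^2R(\tau)$ with $Y\in\cA$. We require $Y$, $R$, and their $\tau$-derivatives (denoted by primes) to be Hermitian local sums with uniform bounds. Along the path $f$ is Lipschitz in $\tau$. Let $|v\rangle$ be a normalized top eigenvector of $Pe^WP$, and let $\langle\cdot\rangle_\psi$ be the average in the unit vector $|\psi\rangle=e^{(W-f)/2}|v\rangle$. Wherever $f$ is differentiable, the Hellmann--Feynman formula gives
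\begin{align}
f'&=\int_{-1/2}^{1/2}\langle e^{sW}W'e^{-sW}\rangle_\psi\,ds\nonumber\\
&=\langle W'\rangle_\psi+O(\ep^3\Omega).
\label{der}
\end{align}
The commutator series converges for small $\ep$ by Eq.~(\ref{nest}), and its first-order term is odd in $s$.

The energy of $|\psi\rangle$ can be bounded without a gap. Because $\cH|v\rangle$ lies in the range of $P$,
\[
\langle e^{W/2}\cH e^{-W/2}\rangle_\psi=e^{-f}\langle v|e^W\cH|v\rangle=\langle v|\cH|v\rangle\le w .
\]
In the commutator series on the left, the odd orders are anti-Hermitian. The second order is $\frac18[W,[W,H]]=-\frac18\ep^2Q(Y)+O(\ep^3\Omega)$. Taking the real part,
\begin{equation}
\langle\cH\rangle_\psi\le w+\tfrac18\ep^2\langle Q(Y)\rangle_\psi+O(\ep^3\Omega).
\label{en}
\end{equation}
In particular, $|\psi\rangle$ is low-lying, uniformly in $\tau$.

Now fix $T>0$ and a piecewise linear path $b(\tau)$ in $\cA\oplus\mathbb{R}X$, with $0\le\tau\le T$ and $b(0)=0$. Define
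\begin{gather*}
Y(\tau)=i[H,b(\tau)],\qquad S(\tau)=\int_0^\tau\Big[\frac{Q(Y)}8+\frac{Q(b')}2\Big],\\
W_\pm(\tau)=\pm\ep Y(\tau)-\ep^2S(\tau).
\end{gather*}
Equation (\ref{var}) with $a=b'$ and $\theta=\mp\ep$, followed by Eq.~(\ref{en}), yields
\begin{align*}
\pm\ep\langle Y'\rangle_\psi&\le\langle\cH\rangle_\psi+\tfrac12\ep^2\langle Q(b')\rangle_\psi+O(\ep^3\Omega)\\
&\le w+\ep^2\langle S'\rangle_\psi+O(\ep^3\Omega).
\end{align*}
By Eq.~(\ref{der}), $f'\le w+O(\ep^3\Omega)$ along both paths. Since $f(0)=0$,
\begin{equation}
f(W_\pm(T))\le Tw+O(\ep^3\Omega).
\label{mart}
\end{equation}

Take $W=W_+(T)$ in Eq.~(\ref{cs}). Conjugation by $U$ shifts $\alpha$ by $\ep$, so
\begin{gather*}
-U^\dagger W_+(T)U=W_-(T)-\ep^2(F+\ep F_1),\\
F=i[Y(T),X]-2S(T)\in\cA ,
\end{gather*}
where $F_1$ is a local sum. Switch on the term $-\ep^2(F+\ep F_1)$ along a straight path starting at $W_-(T)$. By Eq.~(\ref{der}), $f'=-\ep^2\langle F\rangle_\psi+O(\ep^3\Omega)$ on this path. The vectors $|\psi\rangle$ are low-lying, so $\langle F\rangle_\psi/\Omega\ge\min_\cP\varphi(F)-o(1)$ uniformly. Otherwise a subsequence would define a phase below the minimum. Together with Eqs.~(\ref{cs}) and (\ref{mart}), this gives
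\begin{equation}
\ln Z_L(w)^2\le2Tw-\ep^2\Omega\Big[\min_{\varphi\in\cP}\varphi(F)-o(1)\Big].
\label{bound}
\end{equation}

It remains to choose $b$. Let $b(\tau)=\beta(\tau,\cL)X$, where $\beta(\tau,\omega)$ is a real even polynomial in $\omega$. Since $\varphi(i[Y,X])=q(X,b)$, Eq.~(\ref{mom}) gives
\begin{equation}
\varphi(F)=\int\Big\{\beta(T,\omega)-\int_0^T\Big[\frac{\omega^2\beta^2}4+\beta'^2\Big]d\tau\Big\}\,m(d\omega).
\label{act}
\end{equation}
Among all functions with $\beta(0,\omega)=0$, the expression in braces is largest for
\[
\beta_0'(\tau,\omega)=\frac{\cosh(\omega\tau/2)}{2\cosh(\omega T/2)} ,
\]
and for this choice the right side of Eq.~(\ref{act}) equals
\begin{equation}
G_T(\varphi)=\int\frac{\tanh(\omega T/2)}{2\omega}\,m(d\omega).
\end{equation}
The function $\beta_0'$ is continuous, even in $\omega$, and at most $1/2$. Given $\eta>0$, there are therefore even polynomials $\beta'$, piecewise constant in $\tau$, with $|\beta'-\beta_0'|\le\eta\,e^{c|\omega|/4}$ \cite{bern}. By Eq.~(\ref{exp}) they give $|\varphi(F)-G_T(\varphi)|\le C_T\eta$ for all phases at once. Thus $G_T$ is continuous on $\cP$. Letting $\eta\to0$ after $L\to\infty$ in Eq.~(\ref{bound}), we obtain
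\begin{equation}
\limsup_{L\to\infty}\frac{\ln Z_L(w)^2-2Tw}{\ep^2\Omega}\le-\min_{\cP}G_T .
\label{GT}
\end{equation}

As $T\to\infty$, $G_T$ increases to $G$. This includes a Drude peak, which contributes $T\,m(\{0\})/4$. If $\varphi_T$ minimizes $G_T$ and $\varphi_*$ is a limit point of these minimizers, then $G_{T_0}(\varphi_*)\le\lim_T\min_\cP G_T$ for every $T_0$. Hence $\min_\cP G_T\to G_*$, and (I) follows.

We next prove (II). We show that $|\Psi\rangle=U|g\rangle$ behaves as a coherent state of the current fluctuations, in the spirit of the fluctuation algebras of Ref.~\cite{gvv}. The first ingredient is a law of large numbers. For $B\in\cA$ put $\Delta=B/\Omega-\varphi(B)$. The vectors $(1\pm\Delta)|g\rangle$ have bounded norm, at least $1-o(1)$. Their energy is $\langle g|[B,[H,B]]|g\rangle/2\Omega^2=O(1/\Omega)$. They are thus low-lying, and since the phase is unique, the average of $\Delta$ tends to zero in both. The difference of the two unnormalized averages is $4\langle g|\Delta^2|g\rangle$. Therefore
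\begin{equation}
\big\|\big(B/\Omega-\varphi(B)\big)|g\rangle\big\|\to0 .
\label{lln}
\end{equation}

For a function $h(\omega)$ define
\[
B_h=\ep\,h(\cL)J,\qquad c_h=\kappa\int h\,dm .
\]
If $h=\omega^j$, then $U^\dagger B_hU-B_h=\ep^2\,i[\cL^jJ,X]+O(\ep^3\Omega)$. Equations (\ref{mom}) and (\ref{lln}) then give
\begin{equation}
\big\|(U^\dagger B_hU-B_h-c_h)|g\rangle\big\|\to0 .
\label{shift}
\end{equation}
By Eq.~(\ref{nest}), this norm is at most $C^{j+1}(j+1)!$ in every sample. Summing Taylor series, we see that Eq.~(\ref{shift}) also holds for $h=p(\omega)e^{-is\omega}$, where $p$ is any polynomial and $|s|<s_0$, with $s_0>0$ independent of $p$. For such $h$ we have $B_h=e^{-is\cH}B_pe^{is\cH}$, and by Eq.~(\ref{mL})
\begin{align*}
\|B_h|g\rangle\|^2&=\ep^2\Omega\int_{\omega>0}|p|^2\omega\,dm_L\\
&\to\ \kappa\int_{\omega>0}|p|^2\omega\,dm\equiv\nu(p)^2 .
\end{align*}
Consequently
\begin{equation}
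\limsup_{L\to\infty}\big\|(B_h-c_h)|\Psi\rangle\big\|\le\nu(p).
\label{coh}
\end{equation}

Let $\chi_L(s)=\langle\Psi|e^{is\cH}|\Psi\rangle$. Up to vectors of norm $O(\ep^3\Omega)$,
\begin{align*}
\cH|\Psi\rangle&=U(\ep J+\tfrac12\ep^2K)|g\rangle,\\
\ep J|\Psi\rangle&=U(\ep J+\ep^2K)|g\rangle .
\end{align*}
Equation (\ref{lln}) then gives $\cH|\Psi\rangle=(\ep J-\kappa\mu_0/2)|\Psi\rangle+o(1)$. The norm of this vector is bounded, and so is $d\chi_L/ds$.

Choose a real polynomial with $p(\omega)+p(-\omega)=1$. Then $\ep J=B_p^\dagger+B_p$ and $c_p=\kappa\mu_0/2$. With $h=p\,e^{-is\omega}$,
\[
-i\frac{d\chi_L}{ds}=\langle\Psi|(B_p-c_p)^\dagger e^{is\cH}|\Psi\rangle+\langle\Psi|e^{is\cH}B_h|\Psi\rangle+o(1).
\]
By Eq.~(\ref{coh}), the right side differs from $c_h\chi_L$ by at most $2\nu(p)+o(1)$. Polynomials are dense in $L^2((1+|\omega|)m)$ \cite{bern}. We may therefore let $p$ approach the function $(1-{\rm sgn}\,\omega)/2$, whose value at zero is $1/2$. Then $\nu(p)\to0$, and
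\[
\frac{d\chi_L}{ds}-\frac{i\kappa}2\,\chi_L\int e^{is|\omega|}\,m(d\omega)\ \to\ 0
\]
pointwise and boundedly for $|s|<s_0$. Integrating from $\chi_L(0)=1$ shows that $\chi_L$ converges to the right side of Eq.~(\ref{law}) on this interval.

That limit is analytic near $s=0$ by Eq.~(\ref{exp}). Hence the $\rho_L$ are tight, and every limit point has the moments of $\rho$, which determine it. This proves $\rho_L\to\rho$. The law $\rho$ lives on $E\ge0$, and letting $s\to i\infty$ in Eq.~(\ref{law}) gives $\rho(\{0\})=e^{-\kappa G}$.

Finally, $Z_L(w)^2\ge\|P_w|\Psi\rangle\|^2=\rho_L([0,w])$, so $\liminf Z_L(w)^2\ge e^{-\kappa G}$ for every $w>0$. On the other side, Eq.~(\ref{GT}) gives $\limsup Z_L(w)^2\le e^{2Tw-\kappa G_T}$. Sending $w\to0$ and then $T\to\infty$ proves Eq.~(\ref{II}).

Three examples illustrate the scope of the results. The first shows that (I) is sharp in every dimension and at every filling $0<n_0<1$. Take spinless fermions with two orbitals per cell, paired into molecules,
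\[
H=-t\sum_x\big(c^\dagger_{x+e_1}d_x+{\rm H.c.}\big).
\]
A GS occupies any $N$ bonding orbitals. There is a single phase, and $m$ has mass $tn_0/2$ at each of $\omega=\pm2t$, so $G=n_0/4$. The twist multiplies each bonding amplitude by a factor of modulus $\cos(\ep/2)$. Thus $Z_L(0)^2=\cos^{2N}(\ep/2)$, and Eq.~(\ref{I}) is an equality. In a GS of definite momentum, by contrast, $z_L=0$ unless $lN/L$ is an integer. At irrational filling no fixed $l$ is singled out by the rule of Ref.~\cite{ao}, while $Z_L$ with $l=1$ identifies the insulator.

The second example is the model of Ref.~\cite{ao}, spinless fermions with hopping $t$ and nearest-neighbor interaction $V$, now placed on the square lattice. Here (I) gives information although the GS is unknown. H\"older's inequality gives $(2G)^2\ge\mu_0^3/\mu_2$. The current commutes with the hopping, so $\mu_2=\varphi([J,[H,J]])\le Ct^2|V|$. The kinetic energy density of any phase lies within $O(|V|)$ of that of the Fermi sea. As $V\to0$ the momentum distribution therefore approaches the Fermi sea, and $\mu_0=\varphi(K)$ approaches its free value, which is positive for $0<n_0<1$. For small $|V|/t$ it follows that
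\begin{equation}
\limsup_{L\to\infty}|z_L|\le\exp\big[-c_0\,l^2\,(t/|V|)^{1/2}\big],
\end{equation}
with $c_0>0$ depending only on $n_0$, whatever order the interaction produces.

The third example shows that the choice of flux, Eq.~(\ref{flux}), cannot be dropped. Take a square array of decoupled free chains, with periodic boundary conditions and the same even number of fermions in each. This flux does not minimize the energy. For $l=1$ there is a Fermi sea $|g_-\rangle$ such that $U|g_-\rangle$ is also a GS. Their equal superposition has $z_L=1/2$ for all $L$, although the system is a perfect conductor.

To conclude, the conducting half of the criterion of Refs.~\cite{rs,ao}, stated as the divergence of $\lambda_L$, holds for finite-range lattice models in every dimension, and the constant in Eq.~(\ref{swm}) is the optimal one. In two dimensions the windowed amplitude $Z_L$ satisfies that relation exactly whenever the phase is unique, with no condition on the gap or the filling. For cubic samples in three dimensions we have proved only the inequality. We have not determined the rate at which $\lambda_L$ diverges in a conductor, nor treated long-range Coulomb forces or the phase of $z_L$.

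\begin{thebibliography}{99}
\bibitem{bern} This is a classical case of Bernstein's approximation problem. For $\delta>0$, the functions $p(\omega)e^{-\delta|\omega|}$, with $p$ a polynomial, are uniformly dense among continuous functions vanishing at infinity. Indeed, if a finite measure $\zeta$ annihilates them, the Fourier transform of $e^{-\delta|\omega|}\zeta$ is analytic in a strip and has zero Taylor series, so $\zeta=0$. Symmetrizing preserves parity. Density in $L^2((1+|\omega|)m)$ follows by taking $\delta=c/4$ and using Eq.~(\ref{exp}).
\end{thebibliography}

\end{document}
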